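\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Extensions of Odd Degree with Few Ramified Primes]{Galois Extensions of Odd Degree with Prescribed Decomposition and Few Ramified Primes}
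\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every group $G$ of odd order with $d$ generators is the Galois group of a tamely ramified extension of $\Q$ with $O\bigl(d\log\log|G|+\sqrt{\log|G|\log\log|G|}\,\bigr)$ ramified primes, and that this many auxiliary primes suffice to realize any tame decomposition configuration for $G$. We also give infinitely many finite simple groups having a minimal tame decomposition configuration that cannot be realized over $\Q$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The rank $s$ of a finite group $G$ is the least number of conjugacy classes that generate it. At least $s$ primes ramify in any tamely ramified $G$-extension of $\Q$, and the minimal ramification problem (compare \cite{BM}) asks whether $s$ primes always suffice. They do for nilpotent semiabelian groups (\cite{KS}, \cite{KNS}), and an analogue is known over function fields with large constant field (\cite{ES}). Over $\Q$ the problem is open even for $p$-groups.

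Dummit and Kisilevsky \cite{DK} asked in addition which inertia and decomposition groups can be prescribed at the ramified primes, and proved that there is no restriction when $G$ is abelian of odd order. They found no restriction for any group of odd order. Their computations also suggested that there is none for groups of rank one, and so none for simple groups.

The general upper bounds in the literature come from building the extension in small steps, with new ramified primes at each step. The Scholz--Reichardt method uses $n$ primes for a group of odd prime power order $p^n$ (\cite{Se}, \cite{GJ}). The refinements for nilpotent groups in \cite{Pl} and \cite{MU} give sums of ranks of lower central factors. Neukirch \cite{Ne} realized all groups of odd order with any prescribed behavior at finitely many primes (see \cite{De} for general solvable groups), and from this method Rabayev \cite{Ra} obtained a tame realization with at most $3\log|G|$ ramified primes.

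In this paper we replace the logarithm by roughly its square root when the number of generators is small. Suppose that $G$ has odd order, $d$ generators and Fitting length $h$, and that $|G|$ is a product of $\lambda$ primes. We prove (Theorem \ref{thm:main}) that $G$ can be realized over $\Q$ with any prescribed local behavior at a finite set of primes and with at most
\begin{equation}\label{eq:bound}
3dh+12\sqrt{h\lambda}\;=\;O\Bigl(d\log\log|G|+\sqrt{\log|G|\,\log\log|G|}\Bigr)
\end{equation}
further ramified primes, each of them tame and otherwise totally split. The bound does not depend on the number of prescribed primes, and it holds unchanged over every number field in which the number of roots of unity is prime to $|G|$. This falls short of the minimal number $s$, and the method does not apply to groups of even order. In the other direction, we show (Theorem \ref{thm:simple}) that the suggestion about simple groups is false.

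The main step is Theorem \ref{thm:nilpotent}, which treats a nilpotent kernel all at once, over an arbitrary Galois extension without the relevant roots of unity. As in Koch's presentations \cite{Ko}, we write the Frobenius elements of the new primes as words in their inertia generators. Chebotarev's theorem lets us prescribe the commutators in which no prime occurs twice. In the analogy between primes and knots (\cite{Mo}) these are Milnor's link homotopy invariants \cite{Mi}. We have no control over the other commutators, which include spins of prime ideals (\cite{FIMR}). Among many primes, however, there are far fewer of them in each degree, and a counting argument finds a few primes for which the first kind cancels the second. Pigeonhole arguments for canceling such terms go back to Shafarevich (see \cite[\S 9.6]{NSW}) and Neukirch \cite{Ne}, and the use of grids of primes is inspired by Smith \cite{Sm}.

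\section{Decomposition Configurations and Embedding Problems}

We use the terminology of \cite{DK}, extended to configurations that need not be minimal.

\begin{defn}
A \defi{tame decomposition configuration} for $G$ is a finite list of pairs $(T_i,Z_i)$ of subgroups of $G$, where $T_i$ is a nontrivial cyclic normal subgroup of $Z_i$ with cyclic quotient. A pair is \defi{split} if $Z_i=T_i$. The configuration is \defi{minimal} if the $T_i$ normally generate $G$ and their number is the rank of $G$. It is \defi{realizable over $\Q$} if there is a tamely ramified $G$-extension of $\Q$ whose ramified finite primes $p_i$ correspond bijectively to the pairs, in such a way that $T_i$ and $Z_i$ are the inertia and decomposition groups of a prime above $p_i$.
\end{defn}

Fix a number field $k$, put $\g=\Gal(\bar k/k)$, and let $\g_v$ be a decomposition group at the place $v$. All homomorphisms are continuous. We write $\mu(K)$ for the group of roots of unity in a field $K$. In any group $x^e=e^{-1}xe$ and $[x,y]=x^{-1}x^y$. The lower central series is $\gamma_1\supseteq\gamma_2\supseteq\cdots$, and we set $\gamma_0=\gamma_1$.

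\begin{defn}\label{def:admissible}
An \defi{admissible embedding problem} consists of
\begin{enumerate}
\item[(a)] a surjection $\pi:E\to\Gamma$ of finite groups with kernel $N$, and a surjection $\rho:\g\to\Gamma$ whose kernel has fixed field $K$;
\item[(b)] a multiple $n$ of the exponent of $N$ that is prime to $|\mu(K)|$;
\item[(c)] a finite set $S$ of places of $k$ containing the archimedean places, the primes dividing $n$, and the primes ramified in $K$;
\item[(d)] for each $v\in S$, a homomorphism $\psi_v:\g_v\to E$ such that $\pi\psi_v$ is conjugate to $\rho|_{\g_v}$.
\end{enumerate}
A \defi{solution} is a homomorphism $\psi:\g\to E$ with $\pi\psi=\rho$ such that $\psi|_{\g_v}$ is conjugate to $\psi_v$ for every $v\in S$.
\end{defn}

Local homomorphisms matter only up to conjugacy, so we may always conjugate $\psi_v$ to make it an actual lift of $\rho|_{\g_v}$. We do this without further comment.

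If the norm of a prime $\q$ is congruent to $1$ modulo $n$, then the largest abelian quotient of $\g_\q$ of exponent dividing $n$ is $(\Z/n\Z)^2$. It has a basis consisting of a generator $\tau_\q$ of its inertia subgroup and a Frobenius element $\phi_\q$.

\begin{defn}
A \defi{marked prime} is such a prime $\q$ together with a choice of $\g_\q$, $\tau_\q$ and $\phi_\q$. Let $x$ and $y$ be commuting group elements of order dividing $n$. A homomorphism has \defi{type $(x,y)$} at $\q$ if its restriction to $\g_\q$ is conjugate to the homomorphism given by $\tau_\q\mapsto x$, $\phi_\q\mapsto y$.
\end{defn}

In that case the ramification at $\q$ is tame, with inertia group $\langle x\rangle$ and decomposition group $\langle x,y\rangle$. The next lemma allows the solution of one admissible problem to serve as the starting point of another.

\begin{lem}\label{lem:roots}
Let $\psi$ be a surjective solution whose kernel has fixed field $K'$. Suppose that $N$ is generated by images of inertia groups of primes not dividing $n$. Then each element of $N$ is the image of an element of $\g$ that fixes $\mu_n$, and $n$ is prime to $|\mu(K')|$.
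\end{lem}

\begin{proof}
These inertia groups fix $\mu_n$, which gives the first assertion. Hence $N=\Gal(K'/K)$ fixes $\mu_n\cap K'$, and so $\mu_n\cap K'=\mu_n\cap K=1$.
\end{proof}

\section{Embedding Problems with Abelian Kernel}

Fix an admissible embedding problem, and put $L=K(\mu_n)$ and $\g_L=\Gal(\bar k/L)$. For a finite $\g$-module $A$ killed by $n$, let $A^*=\Hom(A,\mu_n)$, and let $\langle\ ,\ \rangle_v$ be the local Tate pairing between $H^1(\g_v,A)$ and $H^1(\g_v,A^*)$. At a prime not dividing $n$ where $A$ is unramified, the two unramified subgroups are exact annihilators of one another. We use Poitou--Tate duality (\cite[\S 8.6]{NSW}) in the following two forms.

\begin{enumerate}
\item[(PT1)] The everywhere locally trivial classes in $H^2(\g,A)$ form a group dual to the group of everywhere locally trivial classes in $H^1(\g,A^*)$.
\item[(PT2)] Let $\cL_v\subseteq H^1(\g_v,A)$ be subgroups, equal to the unramified subgroup for almost all $v$. An element $(c_v)$ of $\bigoplus_v H^1(\g_v,A)/\cL_v$ comes from $H^1(\g,A)$ if and only if $\sum_v\langle c_v,\xi\rangle_v=0$ for all $\xi\in H^1(\g,A^*)$ that annihilate every $\cL_v$.
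\end{enumerate}

Recall also that the obstruction to lifting a homomorphism from $\g$ through an extension with abelian kernel $A$ lies in $H^2(\g,A)$. If $\psi_0$ is one lift, then the others are the maps $c\psi_0$ with $c$ a $1$-cocycle, and cohomologous cocycles give conjugate lifts.

\begin{lem}\label{lem:hasse}
Let $A$ be a finite $\Gamma$-module killed by $n$. Then the restriction map $H^1(\g,A^*)\to\Hom(\g_L,A^*)$ is injective, and every everywhere locally trivial class in $H^2(\g,A)$ is zero.
\end{lem}

\begin{proof}
Let $\ell$ be a prime dividing $n$. Since $\mu_\ell\not\subset K$, some element of $\Gal(L/K)$ acts on the $\ell$-part of $A^*$ as a scalar that is not $1$ modulo $\ell$. This element is central in $\Gal(L/k)$, so it acts trivially on cohomology. Hence $H^1(\Gal(L/k),A^*)=0$, which proves the first assertion. By Chebotarev's theorem an everywhere locally trivial class in $H^1(\g,A^*)$ vanishes on $\g_L$, so the second assertion follows from (PT1).
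\end{proof}

We first show that a single new prime suffices when the kernel is a cyclic module, provided that we do not ask for its Frobenius element exactly.

\begin{lem}\label{lem:oneprime}
Suppose that $N$ is abelian and is generated by the conjugates of an element $x$. Let $y\in E$ commute with $x$. Assume that $\langle N,y\rangle$ has exponent dividing $n$, and that $\pi(y)=\rho(\sigma_0)$ for some $\sigma_0\in\g$ fixing $\mu_n$. Then there are a marked prime $\q\notin S$ and a surjective solution, unramified outside $S\cup\{\q\}$, that has type $(x,ya)$ at $\q$ for some $a\in N$.
\end{lem}

\begin{proof}
At each $v\notin S$ there is an unramified local lift $\psi_v$ of $\rho$. By Lemma \ref{lem:hasse} there is therefore a global lift $\psi_0$, and we may take $\psi_v=\psi_0|_{\g_v}$ for almost all $v$. Write $\psi_v=c_v\psi_0$ for every $v$. Let $H$ be the finite group of classes in $H^1(\g,N^*)$ that are unramified outside $S$, and put
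\[
o(\xi)=\sum_v\langle c_v,\xi\rangle_v\qquad(\xi\in H).
\]
This does not depend on which unramified lifts were chosen outside $S$. Fix an identification of $\mu_n$ with $\frac1n\Z/\Z$.

Every $\sigma\in\g_L\sigma_0$ fixes $x$ and $\mu_n$, so $\xi\mapsto\xi(\sigma)(x)$ is a well-defined character of $H$. We claim that all characters arise in this way. For $w\in\g_L$ we have $\xi(w\sigma_0)=\xi(w)+\xi(\sigma_0)$, so it suffices to show that $\xi=0$ if $\xi(w)(x)=0$ for all $w\in\g_L$. The restriction of $\xi$ to $\g_L$ is $\g$-equivariant. Thus each $\xi(w)$ kills all conjugates of $x$ and is zero, and Lemma \ref{lem:hasse} gives the claim.

Choose $\sigma\in\g_L\sigma_0$ with $\xi(\sigma)(x)=-o(\xi)$ for all $\xi\in H$. By Chebotarev's theorem there is a prime $\q\notin S$ having a Frobenius element $\phi_\q$ that agrees with $\sigma$ on the finite extension of $L$ cut out by $H$. Its norm is $1$ modulo $n$. We may take $\psi_\q$ to be the unramified lift with $\phi_\q\mapsto y$.

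Let $\chi:\g_\q\to\langle x\rangle$ be given by $\tau_\q\mapsto x$, $\phi_\q\mapsto1$. This is a cocycle because $y$ commutes with $x$. By local duality $\langle\chi,\xi\rangle_\q=u\cdot\xi(\phi_\q)(x)$ for $\xi\in H$, where $u\in(\Z/n\Z)^\times$ does not depend on $\xi$. We choose the generator $\tau_\q$ so that $u=1$. After $\chi$ is added to $c_\q$, the family $(c_v)$ is orthogonal to $H$.

Now apply (PT2), with $\cL_v=0$ for $v\in S$ and $\cL_v$ the unramified subgroup otherwise. We obtain a cocycle $c$ such that $c\psi_0$ is a solution, is unramified outside $S\cup\{\q\}$, and is conjugate at $\q$ to a twist of $\chi\psi_\q$ by an unramified cocycle. So it has the stated type. Its image maps onto $\Gamma$ and contains a conjugate of $x$, and hence contains $N$.
\end{proof}

If we give up all control at a fixed finite set of primes, then we can treat all $\Gamma$-modules simultaneously.

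\begin{lem}\label{lem:P}
There is a finite set $P$ of primes outside $S$, all splitting completely in $L$, with the following property. Let $1\to A\to E_1\to E_0\to1$ be an extension of finite groups with $A$ abelian and killed by $n$. Let $\theta:\g\to E_0$ be a homomorphism for which the action of $\g$ on $A$ factors through $\rho$. Suppose that local lifts $\theta_v:\g_v\to E_1$ are given at all places, almost all of them unramified. Then $\theta$ has a lift to $E_1$ that is conjugate to $\theta_v$ at each $v\in S$, and is conjugate to a twist of $\theta_v$ by an unramified cocycle at each $v\notin S\cup P$.
\end{lem}

\begin{proof}
Let $L'$ be the largest abelian extension of $L$ of exponent dividing $n$ that is unramified outside $S$. It is finite over $L$, so we may choose $P$ such that the Frobenius elements of the primes of $L$ above $P$ generate $\Gal(L'/L)$.

Some global lift of $\theta$ exists by Lemma \ref{lem:hasse}. To adjust it, apply (PT2) with $\cL_v=0$ for $v\in S$, with $\cL_v=H^1(\g_v,A)$ for $v\in P$, and with $\cL_v$ the unramified subgroup otherwise. A class $\xi$ annihilating all $\cL_v$ is unramified outside $S$ and locally trivial at $P$. It therefore vanishes on $\g_L$, and is zero by Lemma \ref{lem:hasse}. So there is no obstruction.
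\end{proof}

\section{Embedding Problems with Nilpotent Kernel}

In this section we show that the types of all the new ramified primes can be prescribed, as long as their inertia groups generate the kernel with some redundancy.

\begin{thm}\label{thm:nilpotent}
Consider an admissible embedding problem whose kernel $N$ is nilpotent of class $c\ge1$. Let $(a_1,b_1),\dots,(a_M,b_M)$ be pairs of commuting elements of $N$, where $M>c$. Suppose that any $M-c$ of the $a_j$ generate $N$ as a normal subgroup of $E$. Then there are distinct marked primes $\q_1,\dots,\q_M\notin S$ and a surjective solution that is unramified outside $S\cup\{\q_1,\dots,\q_M\}$ and has type $(a_j,b_j)$ at $\q_j$ for each $j$.
\end{thm}

Throughout the section we fix these data and a set $P$ as in Lemma \ref{lem:P}, and we mark the primes of $P$. They are allowed to ramify during the proof, but will be unramified in the final solution.

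\subsection{Arithmetic Systems}

For a finite set $I$, form the free product of $E$ with the free group on symbols $x_i$, $i\in I$. Map it to $\Gamma$ by $\pi$ and $x_i\mapsto1$. The kernel $\mathcal K$ is generated by $N$ and the conjugates $x_i^e$, $e\in E$. Dividing by $\gamma_{c+1}(\mathcal K)\mathcal K^n$ gives an extension of finite groups
\[
1\longrightarrow\cF_I\longrightarrow\cE_I\longrightarrow\Gamma\longrightarrow1 .
\]
Every assignment of elements of $N$ to the $x_i$ defines a homomorphism $\cE_I\to E$ that is the identity on $E$. In particular $E$ is a subgroup of $\cE_I$. For $Y\subseteq I$, the group $\cE_Y$ is a subgroup of $\cE_I$, and setting $x_i=1$ for $i\notin Y$ is a retraction onto it.

The \defi{letters} are the elements of $N$ and the symbols $x_i^e$. A \defi{word} is a letter or a formal commutator of two words, and we use the same name for its value in $\cF_I$. The \defi{weight} of a word is its number of letters. Its \defi{support} is the set of $i$ for which some $x_i^e$ occurs in it.

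Let $J$ be the subgroup generated by the words whose weight exceeds the size of their support. Let $X_i$ be the subgroup generated by the words whose support contains $i$. Both sets of words are stable under conjugation by $E$ and under taking commutators with letters, so $J$ and $X_i$ are normal in $\cE_I$. The group $X_i$ is the normal closure of $x_i$, and
\begin{equation}\label{eq:J}
N\subseteq J,\qquad [X_i,X_i]\subseteq J .
\end{equation}

\begin{defn}\label{def:arithmetic}
A \defi{system} on $I$ is an element $\mathbf u=((u_\p)_{\p\in P},(u_i)_{i\in I})$ of the group $\cU_I=\cF_I^{\,P}\times\cF_I^{\,I}$. It is \defi{arithmetic} if there are elements $u'_\p\in\cF_I$ and distinct marked primes $\q_i\notin S\cup P$ with the following property. Let $R$ be the normal closure in $\cE_I$ of the commutators $[u_\p,u'_\p]$ and $[x_i,u_i]$. Then $\rho$ has a lift $\g\to\cE_I/R$ that is
\begin{enumerate}
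\item[(a)] conjugate to $\psi_v$ at each $v\in S$,
\item[(b)] of type $(u_\p,u'_\p)$ at each $\p\in P$,
\item[(c)] of type $(x_i,u_i)$ at each $\q_i$, and
\item[(d)] unramified at all other primes.
\end{enumerate}
\end{defn}

The next proposition contains all the number theory in the proof of Theorem \ref{thm:nilpotent}.

\begin{prop}\label{prop:cosets}
Every coset in $\cU_I$ of the normal subgroup $D_I=J^P\times\prod_{i\in I}JX_i$ contains an arithmetic system.
\end{prop}

\begin{proof}
Take any system $\mathbf u$ and put $u'_\p=1$. We first obtain the required lift modulo $J$. Write $I=\{1,\dots,m\}$ and put
\[
\cM_j=\cE_I/RJX_{j+1}\cdots X_m,\qquad 0\le j\le m .
\]
We construct by induction a surjective lift $\theta_j:\g\to\cM_j$ of $\rho$ that satisfies (a) and (b), has type $(x_i,u_iz_i)$ at a marked prime $\q_i$ for each $i\le j$, where $z_i\in X_i$, and is unramified elsewhere. Since $\cM_0=\Gamma$ and the primes of $P$ split completely in $K$, we can take $\theta_0=\rho$.

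Suppose that $\theta_{j-1}$ has been found. By \eqref{eq:J} the kernel of $\cM_j\to\cM_{j-1}$ is abelian, and it is generated by the conjugates of $x_j$. The elements $x_i$ and $u_iz_i$ commute in $\cM_j$, so the local conditions at $S\cup P\cup\{\q_1,\dots,\q_{j-1}\}$ define local lifts of $\theta_{j-1}$. The kernel of $\cM_{j-1}\to\Gamma$ is generated by the inertia groups above $\q_1,\dots,\q_{j-1}$. By Lemma \ref{lem:roots} the resulting embedding problem is admissible, and the image of $u_j$ in $\cM_{j-1}$ comes from an element of $\g$ fixing $\mu_n$. Lemma \ref{lem:oneprime}, with $x=x_j$ and $y=u_j$, now gives $\q_j$, $z_j$ and $\theta_j$.

Replace each $u_i$ by $u_iz_i$. This does not change the coset $\mathbf uD_I$, and by \eqref{eq:J} it does not change $RJ$. So (a)--(d) hold for a lift to $\cE_I/RJ$.

Next put $J_1=J$ and $J_{r+1}=[J_r,\cF_I]$, so that $J_{c+1}=1$. Suppose that (a)--(d) hold for a lift to $\cE_I/RJ_r$. The group $A=RJ_r/RJ_{r+1}$ is centralized by $\cF_I$, and so is a $\Gamma$-module killed by $n$. By the definition of $R$, conditions (a)--(c) define local lifts to $\cE_I/RJ_{r+1}$. At the remaining primes we choose unramified lifts.

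Lemma \ref{lem:P} gives a global lift satisfying (a) and (d). At $\p$ and at $\q_i$ the local Galois group acts trivially on $A$, so the twisting cocycles there are homomorphisms. The new lift therefore has types $(u_\p z_\p,u'_\p z'_\p)$ and $(x_i,u_iz'_i)$, with $z_\p,z'_\p,z'_i\in J_r$. Absorb these factors into $u_\p$, $u'_\p$ and $u_i$. The coset $\mathbf uD_I$ is unchanged. So is $RJ_{r+1}$, because the factors are central in $\cF_I/J_{r+1}$. Thus (a)--(d) hold modulo $RJ_{r+1}$, and the proposition follows by induction on $r$.
\end{proof}

\subsection{Restriction and Evaluation of Systems}

For $Y\subseteq I$, define the \defi{restriction} $r_Y:\cU_I\to\cU_Y$ by discarding the entries $u_i$ with $i\notin Y$ and applying the retraction $\cE_I\to\cE_Y$ to the others. It is a homomorphism. The restriction of an arithmetic system is arithmetic: compose the lift of $\rho$ with the retraction, which makes $\q_i$ unramified for $i\notin Y$. We regard $\cU_Y$ as a subgroup of $\cU_I$ by inserting trivial entries.

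An \defi{elementary system} has a word in one position and $1$ in all the others. If the position is in $P$, its \defi{degree} and \defi{support} are the weight and support of the word. If the position is $i\in I$, we add $1$ to the weight and adjoin $i$ to the support. In either case the degree is at least the size of the support, and we call the elementary system \defi{degenerate} if it is strictly larger. The degenerate elementary systems generate $D_I$. The map $r_Y$ fixes an elementary system whose support is contained in $Y$, and kills every other one.

For $t\ge1$, let $W_t(I)$ be the subgroup generated by the elementary systems whose support has at least $t$ elements, and put
\[
V_t(I)=\gamma_t(\cF_I)^P\times\gamma_{t-1}(\cF_I)^I .
\]
An elementary system of degree at least $t$ lies in $V_t(I)$, so $W_t(I)\subseteq V_t(I)$. Restriction carries $D_I$, $W_t(I)$ and $V_t(I)$ onto the corresponding groups for $Y$.

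The following is a version of Higman's lemma on collecting commutators according to their variables (see \cite[Ch.~3]{HN}).

\begin{lem}\label{lem:higman}
If $\mathbf z\in D_I$ and $r_Y(\mathbf z)=1$ for every $Y\subseteq I$ with $|Y|<t$, then $\mathbf z\in V_{t+1}(I)$.
\end{lem}

\begin{proof}
Let $D^{(m)}$ be generated by the degenerate elementary systems whose support has at least $m$ elements. It is normal in $\cU_I$, and we have $D^{(0)}=D_I$ and $D^{(t)}\subseteq V_{t+1}(I)$.

Suppose that $\mathbf z\in D^{(m)}$ with $m<t$. The commutator of two degenerate elementary systems is trivial if their positions differ. Otherwise it is a degenerate elementary system whose support is the union of their supports. So two such systems with different supports of size $m$ commute modulo $D^{(m+1)}$, and we can write
\[
\mathbf z=\Bigl(\prod_{|Y|=m}\mathbf z_Y\Bigr)\mathbf z',
\]
where $\mathbf z'\in D^{(m+1)}$ and $\mathbf z_Y$ is a product of elementary systems with support exactly $Y$. Then $\mathbf z_Y=r_Y(\mathbf z)=1$ for each $Y$, so $\mathbf z\in D^{(m+1)}$. The lemma follows by induction.
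\end{proof}

A \defi{grid of side $\nu$} is a set $I$ partitioned into subsets $I_1,\dots,I_M$ of size $\nu$. A \defi{transversal} is an element $\mathbf i=(i_1,\dots,i_M)$ of $I_1\times\dots\times I_M$. It defines a homomorphism $e_{\mathbf i}:\cE_I\to E$ sending $x_{i_j}$ to $a_j$ and all other $x_i$ to $1$, and hence a homomorphism
\[
\ev_{\mathbf i}:\cU_I\longrightarrow N^P\times N^M,\qquad
\ev_{\mathbf i}(\mathbf u)=\bigl((e_{\mathbf i}(u_\p))_{\p\in P},\,(e_{\mathbf i}(u_{i_j}))_{1\le j\le M}\bigr).
\]
This map is unaffected by restriction to a smaller grid containing $\mathbf i$, and it sends $V_t(I)$ into
\[
\overline V_t=\gamma_t(N)^P\times\gamma_{t-1}(N)^M .
\]
Note that $\overline V_1=N^P\times N^M$ and $\overline V_{c+2}=1$. The redundancy of the $a_j$ is used only in the next lemma.

\begin{lem}\label{lem:span}
Let $I$ be a grid, let $1\le t\le c+1$, and let $\varepsilon\in\overline V_t$. There is a system $\mathbf w\in W_t(I)$ such that $\ev_{\mathbf i}(\mathbf w)\equiv\varepsilon\pmod{\overline V_{t+1}}$ for every transversal $\mathbf i$.
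\end{lem}

\begin{proof}
The classes $\varepsilon$ with this property form a subgroup of $\overline V_t/\overline V_{t+1}$, so it is enough to treat generators.

The group $\gamma_m(N)/\gamma_{m+1}(N)$ is generated by $m$-fold commutators, which are multilinear functions on $N/[N,N]$. This last group is generated by the conjugates of the $a_j$ even after any $c$ indices have been excluded. Expand the arguments of a commutator one after another, each time excluding the indices already used. We find that $\gamma_t(N)/\gamma_{t+1}(N)$ is generated by the commutators
\begin{equation}\label{eq:comm}
[a_{j_1}^{e_1},\dots,a_{j_m}^{e_m}],\qquad j_1,\dots,j_m\ \text{distinct},\quad e_1,\dots,e_m\in E,
\end{equation}
with $m=t$. Similarly, if $t\ge2$ and $j$ is given, $\gamma_{t-1}(N)/\gamma_t(N)$ is generated by the commutators \eqref{eq:comm} with $m=t-1$ and $j\notin\{j_1,\dots,j_m\}$. In both cases at most $t-1\le c$ indices are excluded at any time.

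Given such a commutator, let $w\in\cF_I$ be the product, in any order, of the words $[x_{i_1}^{e_1},\dots,x_{i_m}^{e_m}]$ over all $(i_1,\dots,i_m)\in I_{j_1}\times\dots\times I_{j_m}$. Each $e_{\mathbf i}$ kills all factors but one, and sends that one to \eqref{eq:comm}. To obtain \eqref{eq:comm} in the coordinate $\p$, place $w$ in position $\p$. To obtain it in the coordinate $j$, place $w$ in every position $i\in I_j$. In either case the resulting system is a product of elementary systems with supports of size $t$.
\end{proof}

\subsection{Canceling the Degenerate Terms}

Let $\mathbf b\in N^P\times N^M$ have entry $1$ at each $\p\in P$ and entry $b_j$ at $j$. Call a system $\mathbf u$ on a grid \defi{$t$-good} if it is arithmetic and $\ev_{\mathbf i}(\mathbf u)\equiv\mathbf b\pmod{\overline V_t}$ for every transversal $\mathbf i$. This property is preserved by restriction to a smaller grid. We construct $t$-good systems by induction on $t$, retaining complete freedom in the terms that involve $t$ or more primes.

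\begin{prop}\label{prop:good}
Let $1\le t\le c+2$. For every grid $I$ there is a system $\mathbf u_0$ such that each coset $\mathbf u_0\mathbf wD_I$, $\mathbf w\in W_t(I)$, contains a $t$-good system.
\end{prop}

\begin{proof}
For $t=1$ this follows from Proposition \ref{prop:cosets}. Assume it for some $t\le c+1$. We prove it for $t+1$ and a grid of side $\nu$.

By repeated use of the pigeonhole principle there is an integer $\nu'$ such that every function from a product of $M$ sets of size $\nu'$ to $N^P\times N^M$ is constant on some product of $M$ subsets of size $\nu$. Let $\ell$ be a large prime. Regard a grid $\Lambda$ of side $\nu'$ as a subset of $\F_\ell$, and let $I=\Lambda\times\F_\ell$, which is a grid of side $\nu'\ell$. For each polynomial $f\in\F_\ell[X]$ of degree less than $t$, put
\[
Y_f=\{(\alpha,f(\alpha)):\alpha\in\Lambda\}.
\]
These are $\ell^t$ grids of side $\nu'$, and any two of them have fewer than $t$ elements in common. (This is the standard polynomial design, as in \cite{NW}.) Hence $r_{Y_{f'}}$ kills $W_t(Y_f)$ when $f'\ne f$, and the homomorphism
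\begin{equation}\label{eq:onto}
(r_{Y_f})_f:\ W_t(I)\longrightarrow\prod_fW_t(Y_f)
\end{equation}
is surjective. The groups $W_t(Y_f)$ have a common order $\omega$ that does not depend on $\ell$.

By the inductive hypothesis, for each $\mathbf w\in W_t(I)$ we can choose a $t$-good system $\mathbf u(\mathbf w)\in\mathbf u_0\mathbf wD_I$. Color $\mathbf w$ by the list of restrictions of $\mathbf u(\mathbf w)$ to all subsets of $I$ with fewer than $t$ elements. There are at most $\exp(C\ell^{t-1})$ colors, with $C$ independent of $\ell$. So some color class $\Omega$ has density at least $\exp(-C\ell^{t-1})$ in $W_t(I)$.

If $r_{Y_f}(\Omega)\ne W_t(Y_f)$ for every $f$, then by \eqref{eq:onto} the density of $\Omega$ is at most $(1-1/\omega)^{\ell^t}$. This is impossible when $\ell$ is large. Therefore $r_Y(\Omega)=W_t(Y)$ for some $Y=Y_f$.

For each $\mathbf w\in W_t(Y)$, choose a preimage in $\Omega$ and restrict the corresponding system to $Y$. With $\mathbf v_0=r_Y(\mathbf u_0)$, we obtain $t$-good systems
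\begin{equation}\label{eq:v1}
\mathbf v(\mathbf w)\in\mathbf v_0\mathbf wD_Y\qquad(\mathbf w\in W_t(Y)),
\end{equation}
all having the same restriction to any given set with fewer than $t$ elements. The restriction of $\mathbf w$ to such a set is trivial. So $\mathbf w^{-1}\mathbf v(1)^{-1}\mathbf v(\mathbf w)$, which lies in $D_Y$, satisfies the hypothesis of Lemma \ref{lem:higman}, and
\begin{equation}\label{eq:v2}
\mathbf v(\mathbf w)\equiv\mathbf v(1)\,\mathbf w\pmod{V_{t+1}(Y)} .
\end{equation}

By the choice of $\nu'$ there is a grid $Y'\subseteq Y$ of side $\nu$ on whose transversals $\ev_{\mathbf i}(\mathbf v(1))$ is constant. Keep only those $\mathbf w$ that lie in $W_t(Y')$, and restrict $\mathbf v_0$ and the $\mathbf v(\mathbf w)$ to $Y'$. Then \eqref{eq:v1} and \eqref{eq:v2} hold with $Y'$ in place of $Y$.

Since $\mathbf v(1)$ is $t$-good, the constant value is $\mathbf b\varepsilon$ with $\varepsilon\in\overline V_t$. By Lemma \ref{lem:span} there is a system $\mathbf w_0\in W_t(Y')$ with $\ev_{\mathbf i}(\mathbf w_0)\equiv\varepsilon^{-1}\pmod{\overline V_{t+1}}$ for all $\mathbf i$. Now let $\mathbf w\in W_{t+1}(Y')$. Then $\mathbf w\in V_{t+1}(Y')$, so \eqref{eq:v2} gives
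\[
\ev_{\mathbf i}(\mathbf v(\mathbf w_0\mathbf w))\equiv\mathbf b\varepsilon\cdot\varepsilon^{-1}=\mathbf b\pmod{\overline V_{t+1}}
\]
for every transversal. Thus $\mathbf v(\mathbf w_0\mathbf w)$ is a $(t+1)$-good system in the coset $(\mathbf v_0\mathbf w_0)\mathbf wD_{Y'}$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nilpotent}]
Apply Proposition \ref{prop:good} with $t=c+2$ to a grid of side $1$. We obtain an arithmetic system $\mathbf u$ with $\ev_{\mathbf i}(\mathbf u)=\mathbf b$ for the unique transversal $\mathbf i$. The homomorphism $e_{\mathbf i}$ kills $R$, because $e_{\mathbf i}(u_\p)=1$ and $[a_j,b_j]=1$. Composing it with the lift in Definition \ref{def:arithmetic} gives a solution. This solution has type $(a_j,b_j)$ at the prime attached to $i_j$, and is unramified at every other prime outside $S$, including the primes of $P$.

The image maps onto $\Gamma$ and contains a conjugate of each $a_j$. Its intersection with $N$ therefore maps onto the $\Gamma$-module $N/[N,N]$. Since $N$ is nilpotent, the image contains $N$, and the solution is surjective.
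\end{proof}

\section{Groups of Odd Order}

Let $G$ be a finite group of order prime to $|\mu(k)|$. For $k=\Q$ this says exactly that $|G|$ is odd. In any case $G$ is solvable by \cite{FT}. Its Fitting length is the least length of a normal series with nilpotent factors.

\begin{thm}\label{thm:main}
Let $G$ be a group of order prime to $|\mu(k)|$ with $d$ generators and Fitting length $h$. Let $\lambda$ be the number of prime factors of $|G|$, counted with multiplicity, and let $c$ be the largest nilpotency class of a Sylow subgroup. Let $S$ be any finite set of places of $k$, and let $\psi_v:\g_v\to G$, $v\in S$, be any homomorphisms.

Then there is a surjection $\psi:\g\to G$, conjugate to $\psi_v$ at each $v\in S$, that is ramified at no more than
\[
3dh+\min\bigl(3ch,\ 12\sqrt{h\lambda}\,\bigr)
\]
places outside $S$. Each of these is a prime of norm congruent to $1$ modulo $|G|$ whose decomposition group equals its inertia group.
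\end{thm}

By \cite{Gl} a nontrivial solvable group with $\lambda$ composition factors has derived length less than $3\log_2\lambda+9$. Hence $h=O(\log\log|G|)$, which gives the estimate \eqref{eq:bound}.

The proof consists in applying Theorem \ref{thm:nilpotent} along a suitable normal series. From now on $n=|G|$.

\begin{prop}\label{prop:series}
Let $G$, $S$ and the $\psi_v$ be as in Theorem \ref{thm:main}. Let $G=G_0\supset\dots\supset G_m=1$ be normal subgroups of $G$ with $G_{i-1}/G_i$ nilpotent of class $c_i\ge1$. For each $i$ let $(a_{ij},b_{ij})_j$ be a finite list of commuting pairs in $G_{i-1}$. Suppose that, after any $c_i$ of them are omitted, the remaining $a_{ij}$ generate $G_{i-1}/G_i$ as a normal subgroup of $G/G_i$.

Then there are distinct marked primes $\q_{ij}\notin S$ and a surjection $\g\to G$ that is conjugate to $\psi_v$ at each $v\in S$, has type $(a_{ij},b_{ij})$ at $\q_{ij}$, and is unramified elsewhere.
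\end{prop}

\begin{proof}
Add to $S$ any missing archimedean places and primes dividing $n$, prescribing the trivial homomorphism there. We construct surjections onto the groups $G/G_i$ in turn, applying Theorem \ref{thm:nilpotent} to $G/G_i\to G/G_{i-1}$. At each step the primes chosen earlier are included in $S$, with the local homomorphisms given by their pairs. By Lemma \ref{lem:roots} each of these embedding problems is admissible.
\end{proof}

It remains to choose a series and short lists of pairs. The first lemma is the Gilbert--Varshamov argument from coding theory.

\begin{lem}\label{lem:code}
Let $N$ be a nilpotent group of odd order and class $c$ that is the normal closure of $r$ elements in a finite group $E$. Then there is a list of $M=3(r+c)$ elements of $N$, any $M-c$ of which have normal closure $N$.
\end{lem}

\begin{proof}
Let $\ell$ be a prime dividing $|N|$, and choose an $M\times r$ matrix over $\F_\ell$ at random. A given set of $M-c$ rows lies in a hyperplane with probability at most $\ell^{\,r-(M-c)}\le9^{-(r+c)}$. There are at most $2^M=8^{r+c}$ such sets. So for some matrix every set of $M-c$ rows spans $\F_\ell^r$. By the Chinese remainder theorem there is an integer matrix $(m_{jl})$ with this property modulo every $\ell$ dividing $|N|$.

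If $y_1,\dots,y_r$ are the given elements, put $a_j=\prod_ly_l^{m_{jl}}$. Any $M-c$ of the $a_j$ generate the same subgroup of $N/[N,N]$ as the $y_l$. Their normal closure therefore maps onto $N/[N,N]$, and so equals $N$.
\end{proof}

The factors of the Fitting series may need many normal generators, so we use a different series of the same length.

\begin{lem}\label{lem:fitting}
A finite solvable group $G$ with $d$ generators and Fitting length $h$ has normal subgroups $G=N_0\supset\dots\supset N_h=1$ such that each $N_{i-1}/N_i$ is nilpotent and is the normal closure of $d$ elements in $G/N_i$.
\end{lem}

\begin{proof}
Suppose $G\ne1$, and let $F$ and $\Phi$ be its Fitting and Frattini subgroups. We use two results of Gasch\"utz (\cite[III, \S4]{Hu}). First, $F/\Phi$ has a complement $H/\Phi$ in $G/\Phi$. Second, dividing a finite solvable group by a normal subgroup contained in its Frattini subgroup carries the Fitting subgroup onto that of the quotient, and so does not change the Fitting length.

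Write each of the $d$ generators of $G$ as $y_lz_l$ with $y_l\in F$ and $z_l\in H$. The normal closure $N$ of the $y_l$ is nilpotent, and $G=NH$. Hence $F=N(F\cap H)=N\Phi$, so $F/N$ lies in the Frattini subgroup of $G/N$. Thus $G/N$ has the same Fitting length as $G/F$, namely $h-1$. Take $N_{h-1}=N$ and apply induction to $G/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use Proposition \ref{prop:series} with all $b_{ij}=1$ and with the $a_{ij}$ supplied by Lemma \ref{lem:code}. A factor of class $c'$ with $r$ normal generators then contributes at most $3(r+c')$ ramified primes, all of the required kind. The series of Lemma \ref{lem:fitting} gives the bound $3h(d+c)$.

For the other bound we divide each factor in two. Let $N=N_{i-1}/N_i$ have $\lambda_i$ composition factors, and put $m_0=\lceil\sqrt{\lambda_i}\,\rceil$. For some $m$ with $m_0\le m\le2m_0-1$, the group $\gamma_m(N)/\gamma_{m+1}(N)$ has at most $\lambda_i/m_0\le\sqrt{\lambda_i}$ composition factors. Since $N$ is nilpotent, $\gamma_m(N)$ is then the normal closure of at most $\sqrt{\lambda_i}$ elements. The class of $N$ is at most $\lambda_i$, so that of $\gamma_m(N)$ is at most $\lambda_i/m\le\sqrt{\lambda_i}$. The quotient $N/\gamma_m(N)$ has $d$ normal generators and class at most $m-1<2\sqrt{\lambda_i}$.

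Insert $\gamma_m(N)$ in the series, discarding any trivial factor. The two parts contribute at most
\[
3\bigl(d+2\sqrt{\lambda_i}\,\bigr)+3\bigl(\sqrt{\lambda_i}+\sqrt{\lambda_i}\,\bigr)=3d+12\sqrt{\lambda_i}
\]
primes. Since $\sum_i\lambda_i=\lambda$, the Cauchy--Schwarz inequality gives $\sum_i\sqrt{\lambda_i}\le\sqrt{h\lambda}$, and the theorem follows.
\end{proof}

\begin{cor}\label{cor:config}
Let $G$ have odd order, with $d$, $h$ and $\lambda$ as above. Every tame decomposition configuration for $G$ becomes realizable over $\Q$ after at most $3dh+12\sqrt{h\lambda}$ split pairs are adjoined. In particular $G$ is the Galois group of a tamely ramified extension of $\Q$ with at most this many ramified primes.
\end{cor}

\begin{proof}
Write $T_i=\langle x_i\rangle$ and $Z_i=\langle x_i,y_i\rangle$, with $y_ix_iy_i^{-1}=x_i^{m_i}$. By Dirichlet's theorem there are distinct primes $p_i\equiv m_i\pmod{|T_i|}$. The tame quotient of $\g_{p_i}$ is generated by an inertia element $\tau$ and a Frobenius element $\phi$, subject only to the relation $\phi\tau\phi^{-1}=\tau^{p_i}$. So $\tau\mapsto x_i$, $\phi\mapsto y_i$ defines a tame local homomorphism with inertia group $T_i$ and image $Z_i$. Apply Theorem \ref{thm:main} to these homomorphisms. The last assertion is the case of the empty configuration.
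\end{proof}

\begin{remark}
The same argument shows that nothing has to be adjoined to a configuration that already contains pairs $(\langle a_{ij}\rangle,\langle a_{ij},b_{ij}\rangle)$ as in Proposition \ref{prop:series}. Such a configuration is realizable as it stands, whatever its other pairs may be.
\end{remark}

\begin{remark}
Replacing $d$ by the rank in Theorem \ref{thm:main} would have strong consequences. The group $(\Z/7\Z)^r\rtimes\Z/3\Z$, with nontrivial scalar action, has rank one. A tame realization with $t$ ramified primes gives a cyclic cubic field whose class group has $7$-rank at least $r-t$. To our knowledge it is an open question whether these ranks are unbounded.
\end{remark}

\section{Simple Groups}

For groups of even order, reciprocity in the Brauer group of $\Q$ restricts the possible configurations, as Witt's criterion does for the quaternion group in \cite{DK}. (For the counterpart in knot theory see \cite{JL}.) When only one finite prime ramifies, a nonzero local invariant there can often be balanced at the real place. The following groups are chosen so that it cannot.

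\begin{thm}\label{thm:simple}
Let $q\equiv5\pmod8$ be a prime power. The simple group $G=PSL(4,q)$ has a minimal tame decomposition configuration $(T,Z)$, with $T\simeq\Z/4\Z$ and $Z\simeq(\Z/4\Z)^2$, that is not realizable over $\Q$.
\end{thm}

\begin{proof}
Let $\zeta\in\F_q$ be a primitive fourth root of unity. It generates the center of $SL(4,q)$, and neither $\zeta$ nor $-\zeta$ is a square in $\F_q$. The group $\widetilde G=SL(4,q)/\{\pm1\}$ is a central extension of $G$ by a group of order $2$.

Every involution of $G$ lifts to an involution of $\widetilde G$. Indeed, a matrix $g$ with $g^2=\pm\zeta$ has irreducible minimal polynomial $X^2\mp\zeta$. Its characteristic polynomial is then $(X^2\mp\zeta)^2$, so $\det g=-1$ and $g\notin SL(4,q)$.

The $\F_q$-algebra with generators $x,y$ and relations
\[
x^4=y^4=-1,\qquad yx=\zeta xy
\]
is central simple, with basis $x^ay^b$, $0\le a,b\le3$. By Wedderburn's theorem it is the algebra of $4\times4$ matrices over $\F_q$. Both $x$ and $y$ have characteristic polynomial $X^4+1$, and so lie in $SL(4,q)$. Their images in $G$ generate a subgroup $Z\simeq(\Z/4\Z)^2$. Let $T$ be generated by the image of $x$. Since $G$ is simple, $(T,Z)$ is a minimal configuration.

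Suppose that $\psi:\Gal(\overline\Q/\Q)\to G$ realizes it, with ramified prime $p$. The obstruction to lifting $\psi$ to $\widetilde G$ is an element $\beta$ of order at most $2$ in the Brauer group of $\Q$. It is trivial at the unramified primes. It is also trivial at the real place, since involutions lift to involutions. As the local invariants of $\beta$ have sum zero, $\beta$ is trivial at $p$. So $\psi|_{\g_p}$ lifts to $\widetilde G$.

The prime $p$ is odd, so this lift is tame. Moreover $p\equiv1\pmod4$, because $Z$ is abelian and $|T|=4$. The lift sends the tame generators $\tau$ and $\phi$ to elements represented by
\[
\tilde\tau=\zeta^{j}x^a,\qquad\tilde\phi=\zeta^{j'}x^by^e,
\]
with $a$ and $e$ odd. Since $\tilde\tau^4=-1$, we have $\tilde\tau^p=\pm\tilde\tau$. On the other hand $\tilde\phi\tilde\tau\tilde\phi^{-1}=\zeta^{ae}\tilde\tau=\pm\zeta\tilde\tau$. This contradicts the relation $\phi\tau\phi^{-1}=\tau^p$.
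\end{proof}

\begin{remark}
The proof still applies if we allow any number of further ramified primes congruent to $1$ modulo $2|G|$ with equal inertia and decomposition groups, since $\psi$ lifts locally at each of them. So, in contrast with Corollary \ref{cor:config}, auxiliary primes of this kind do not remove the obstruction.
\end{remark}

\section{Conclusion}

For groups of odd order, every tame decomposition configuration can be realized with a number of auxiliary split primes that is at most $(\log|G|)^{1/2+o(1)}$ when the number of generators is bounded. This number is bounded independently of $|G|$ if the Fitting length and the classes of the Sylow subgroups are bounded as well. Whether the auxiliary primes can always be omitted from a minimal configuration remains open. Our argument cannot decide this, since it needs redundant inertia groups to cancel the commutators in which a prime occurs more than once. For groups of rank one, and already for simple groups, some configurations cannot be realized, and a general criterion must take account of reciprocity for central extensions.

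\end{document}
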